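\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Holomorphic bundles and lattices]{Holomorphic bundles on the quantum projective line and lattices on the complex line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a polynomial holomorphic vector bundle on the quantum projective line need not be a direct sum of line bundles, even if nonstandard line bundles are allowed. This answers a question of Aschieri, Khalkhali and Landi. Every finitely generated projective module carries an irreducible holomorphic structure, and the classification of holomorphic bundles is wild. Splitting also fails for gauge transformations with entire coefficients. Up to such transformations we classify the regular radial bundles by lattices on the complex line. As an application we obtain an obstruction to quantum GAGA.
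\end{abstract}

\maketitle

\section{Introduction}

We relate holomorphic vector bundles on the quantum projective line, linear $q$-difference equations, and lattices on the complex line. For bundles, the relation shows that the Birkhoff--Grothendieck theorem fails even in its weak form. For lattices, it gives a realization by $\db$-connections, under which inclusions of lattices become holomorphic maps. As an application we show that these bundles cannot be described by coherent sheaves on $\PP^1$.

Holomorphic structures on the quantum projective line were introduced by Khalkhali, Landi and van Suijlekom \cite{KLvS}, who constructed the standard line bundles. Aschieri, Khalkhali and Landi \cite{AKL} proved that a polynomial bundle filtered by standard line bundles is a direct sum of standard line bundles. Since nonstandard line bundles exist, this cannot hold for all bundles. They left two problems open: whether every bundle is a direct sum of possibly nonstandard line bundles, and the construction of a comparison with the algebraic theory.

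As is stressed in \cite{AKL}, such problems depend on the class of gauge transformations. We treat the polynomial class, in which the splitting theorem of \cite{AKL} is proved, and the larger class with entire coefficients. We make no claim about smooth or $C^*$-completions, cf. \ref{cstar}.

\subsection{The setup}
We work over $\C$, fix $0<q<1$, and put $t=q^2$. Let $A$ be the coordinate algebra of the standard Podle\'s sphere and let $\db:A\to\Omega$ be its Dolbeault differential. A \emph{holomorphic bundle} is a finitely generated projective left $A$-module $E$ with a $\db$-connection $\nabla$. We call it \emph{irreducible} if every nonzero holomorphic submodule has the same rank as $E$. An irreducible bundle of rank at least two contains no line bundle, standard or not.

Here is our result in the polynomial case.

\subsection{Theorem}\label{intro}
{\it
Every finitely generated projective $A$-module carries an irreducible holomorphic structure. Every finite dimensional algebra is the endomorphism algebra of a holomorphic bundle.
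}

\subsection{Entire coefficients}
One might attribute this to the scarcity of polynomial gauge transformations, since on the ordinary sphere one already needs exponentials. So let $x\in A$ be the height function, and allow arbitrary entire functions of $x$. For $q=1$ every \emph{radial} connection
\[
\db+m(x)\,\db x,\qquad m\in\Mat_r(\C[x]),
\]
then becomes trivial, because the fundamental solution of a linear differential equation is invertible everywhere.

For $q<1$ the differential equation becomes a difference equation, whose fundamental solution can degenerate. At each point where it does, its rows span a proper lattice. Under a mild regularity condition these lattices form a complete invariant of the bundle, and we determine which collections of lattices occur. The precise statement is Theorem \ref{mainent}.

\subsection{Two examples}
In rank two, consider the connections
\[
\db+\begin{pmatrix}0&1\\ x&0\end{pmatrix}\db x,
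\qquad\qquad
\db-\frac1{1-t}\begin{pmatrix}\lambda&1\\ 0&\lambda\end{pmatrix}\db x,
\quad 1<\lambda<t^{-1}.
\]
The first is irreducible, cf. \ref{explicit}. The second remains indecomposable after entire coefficients are allowed, cf. \ref{jordan}.

\subsubsection*{Remark}
The tools we use for difference equations are classical. The solution by an infinite product and the inverse problem go back to Birkhoff \cite{B}; see also \cite{S}. For slopes, and for the link with bundles on an elliptic curve, see \cite{PR}. Our irreducibility argument is the usual fractional slope argument, carried out over a skew field.

\subsection{}
Section \ref{sphere} recalls the quantum projective line and rewrites $\db$ as a commutator. Section \ref{lattices} deals with lattices and difference equations. The two main theorems and their corollaries are stated in Section \ref{results}. In Section \ref{lemma} we compute the morphisms between radial bundles, and in Section \ref{proofs} we prove the theorems. Section \ref{gaga} contains the application to the comparison problem.

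\section{The quantum projective line}\label{sphere}

\subsection{Definitions}
Our conventions are those of \cite[Section 2]{AKL}.

\subsubsection{}
Let $\cP$ be the coordinate $*$-algebra of $SU_q(2)$. It is generated by $a,c$ with the relations
\[
ac=qca,\quad ac^*=qc^*a,\quad cc^*=c^*c,\quad a^*a+c^*c=1,\quad aa^*+q^2cc^*=1 .
\]
It is a Noetherian domain, graded by $\deg a=\deg c=-1$ and $\deg a^*=\deg c^*=1$. The algebra $A=\cP_0$ is generated by
\[
x=cc^*,\qquad B_-=ac^*,\qquad B_+=ca^* .
\]
We have $B_-x=txB_-$, $B_+x=t^{-1}xB_+$, $B_+B_-=x(1-x)$, and
\begin{equation}\label{basis}
A=\bigoplus_{k\ge0}\C[x]B_-^k\ \oplus\ \bigoplus_{k>0}\C[x]B_+^k .
\end{equation}
Let $\cK$ be the skew field of fractions of $A$. It lies inside that of $\cP$.

\subsubsection{}\label{dbar}
The bimodule of $(0,1)$-forms is $\cP_{-2}\,\omega_-$, where $\omega_-$ commutes with $A$. We identify it with $\Omega=\cP_{-2}$, which is generated as a left $A$-module by $a^2$, $ca$ and $c^2$.

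The derivation $\db:A\to\Omega$ is the restriction of a twisted derivation $X_-$ of $\cP$. Up to a nonzero scalar, which we absorb into $\omega_-$, the latter is given by
\[
X_-a=X_-c=0,\qquad X_-c^*=a,\qquad X_-a^*=-qc,
\]
and $X_-(fg)=f\,X_-g+q^{\deg g}(X_-f)\,g$. Hence
\begin{equation}\label{values}
\db x=ca,\qquad \db B_-=a^2,\qquad \db B_+=-qc^2 .
\end{equation}

\subsection{Coordinates}\label{coordinates}
In the skew field of fractions of $\cP$ put
\[
z=x^{-1}B_-,\qquad u=(t-1)^{-1}x^{-1}ca .
\]
For $k\ge0$ let
\[
p_k=x^k,\qquad p_{-k}=(1-x)(1-t^{-1}x)\cdots(1-t^{1-k}x).
\]
The element $z$ is a stereographic coordinate, cf. \cite{CHZ}, where the differential is also written as a commutator.

\subsubsection*{Lemma}
{\it
\begin{enumerate}
\item $zx=txz$, $ux=txu$ and $uz=zu$.
\item $A=\bigoplus_{k\in\Z}\C[x]\,p_kz^k$.
\item $\db f=uf-fu$ for all $f\in A$.
\end{enumerate}
}

\begin{proof}
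Put $\theta=ca$. The relations of $\cP$ give $\theta x=tx\theta$ and
\[
\theta B_-=B_-\theta=txa^2,\qquad \theta B_+=qc^2(1-tx),\qquad B_+\theta=q^{-1}c^2(1-x).
\]
This implies (1). From $B_-=xz$ and $B_+B_-=x(1-x)$ we get $B_+=t(1-x)z^{-1}$. So $B_-^k$ and $B_+^k$ are nonzero scalar multiples of $p_kz^k$ and $p_{-k}z^{-k}$, and (2) follows from \eqref{basis}.

Both sides of (3) are derivations, so we compare them on generators. We find $ux-xu=\theta$ and
\begin{align*}
uB_--B_-u&=(t-1)^{-1}x^{-1}(\theta B_--t^{-1}B_-\theta)=a^2,\\
uB_+-B_+u&=(t-1)^{-1}x^{-1}(\theta B_+-tB_+\theta)=-qc^2,
\end{align*}
as in \eqref{values}.
\end{proof}

\subsubsection{}\label{degree}
By the lemma, $\cK$ is the skew field of fractions of the skew polynomial ring in $x$ over $\C(z)$. The degree in $x$ therefore extends to a map $\deg_x:\cK\to\Z\cup\{-\infty\}$ with
\[
\deg_x(fg)=\deg_xf+\deg_xg,\qquad \deg_x(f+g)\le\max(\deg_xf,\deg_xg).
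\]
The automorphism $\psi(f)=u^{-1}fu$ of $\cK$ fixes $z$ and sends $x$ to $t^{-1}x$, so it preserves $\deg_x$. By \eqref{values} and the lemma, $\Omega\subset u\cK=\cK u$.

\subsection{Holomorphic bundles}

\subsubsection{}
A $\db$-connection on a left $A$-module $E$ is a linear map $\nabla:E\to\Omega\otimes_AE$ such that
\[
\nabla(f\xi)=f\,\nabla\xi+\db f\otimes\xi,\qquad f\in A,\ \xi\in E .
\]
There are no nonzero $(0,2)$-forms, so every such connection is flat. Morphisms of holomorphic bundles are the $A$-linear maps which intertwine the connections.

A submodule $E'\subset E$ is \emph{holomorphic} if $\nabla E'$ lies in the image of $\Omega\otimes_AE'$. The \emph{rank} of a module $E$ is the dimension of $E_\cK=\cK\otimes_AE$. By a line bundle we mean any holomorphic bundle of rank one.

\subsubsection{}\label{semilinear}
Using $\Omega\subset u\cK$ we can write
\[
\nabla\xi=u\otimes(\xi-T\xi)
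\]
for a unique map $T:E\to E_\cK$. Since $\db f=uf-fu$, the Leibniz rule says that $T(f\xi)=\psi(f)\,T\xi$. Thus $T$ extends to a $\psi$-semilinear operator on $E_\cK$. If $E'$ is a holomorphic submodule, then $E'_\cK$ is stable under $T$.

\subsection{Radial bundles}

\subsubsection{}
We write elements of $A^r$ as rows, and matrices act on the right. Let $M\in\Mat_r(\C[x])$ satisfy $M(0)=1$. The \emph{radial bundle} $E_M$ is $A^r$ with the connection
\begin{equation}\label{radial}
\nabla\xi=\db\xi+\xi\,\frac{M-1}{(1-t)x}\,\db x=u\xi-\xi Mu .
\end{equation}
The second equality holds because $\db x=(t-1)xu$. We call $M$ and $E_M$ \emph{regular} if $\det M(t^j)\ne0$ for all $j\ge0$.

\subsubsection{}
Let $O$ be the ring of entire functions of $x$. Put
\[
A^{\ent}=\bigoplus_{k\in\Z}O\,p_kz^k,\qquad \Omega^{\ent}=O\,\Omega,
\]
with the rules $zf(x)=f(tx)z$ and $uf(x)=f(tx)u$. Then $A^{\ent}$ is an algebra containing $A$, and $\Omega^{\ent}$ is a bimodule over it. The formula $\db f=uf-fu$ extends $\db$ to a derivation $A^{\ent}\to\Omega^{\ent}$; on $O$ it reads
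\[
\db f(x)=\frac{f(x)-f(tx)}{(1-t)x}\,\db x .
\]
Formula \eqref{radial} also defines a holomorphic bundle over $A^{\ent}$. Morphisms between these bundles will be called \emph{entire morphisms}.

\subsubsection{}
By \eqref{radial}, the map $\xi\mapsto\xi F$ is a morphism $E_M\to E_{M'}$ exactly when $MuF=FM'u$. Write $F=\sum_k f_k(x)z^k$, where the matrix $f_k$ is divisible by $p_k$. The condition becomes
\begin{equation}\label{modes}
M(x)\,f_k(tx)=f_k(x)\,M'(t^kx)\qquad\text{for all }k\in\Z .
\end{equation}
This applies both to polynomial and to entire morphisms.

\section{Lattices and difference equations}\label{lattices}

In this section $V$ is a finite dimensional vector space and $\cO$ is the sheaf of holomorphic functions on $\C$.

\subsection{Admissible subsheaves}

\subsubsection{}
For a subsheaf $\cL\subset V\otimes\cO$ let $\sigma\cL$ be the subsheaf whose stalk at $p$ is $\{v(tx)\mid v\in\cL_{tp}\}$. A coherent subsheaf $\cL$ is \emph{admissible} if
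\begin{enumerate}
\item[(a)] $\cL_p=V\otimes\cO_p$ for $p=0$ and for $p=t^j$, $j\ge0$;
\item[(b)] $\cL\subset\sigma\cL$, with equality outside a finite set.
\end{enumerate}
Such a sheaf is locally free of rank $\dim V$. A morphism $(V,\cL)\to(V',\cL')$ is a linear map $C:V\to V'$ with $\cL C\subset\cL'$.

\subsubsection{}\label{product}
Let $M$ be regular and let $V=\C^r$. The product
\[
Y_M(x)=M(x)M(tx)M(t^2x)\cdots
\]
converges to an entire matrix function with
\[
Y_M(0)=1,\qquad Y_M(x)=M(x)Y_M(tx).
\]
The matrix $Y_M(p)$ is invertible unless $\det M(t^jp)=0$ for some $j\ge0$.

Let $\cL_M=\cO^r\,Y_M$ be the subsheaf spanned by the rows of $Y_M$. It satisfies (a) because $M$ is regular. It satisfies (b) because $\sigma\cL_M=\cO^r\,Y_M(tx)$ and $\det M$ has finitely many zeros.

\subsection{Lattices}\label{finite}
Let $\Sigma$ be the annulus $t<|x|<1$. A \emph{lattice over $\Sigma$} is a $\C[x]$-submodule $L\subset V[x]$ such that $V[x]/L$ is finite dimensional and supported in $\Sigma$. A morphism of lattices is a linear map $C:V\to V'$ with $LC\subset L'$.

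For $\zeta\in\Sigma$ put $L_\zeta=\cO_\zeta L$. Define $\cL(L)\subset V\otimes\cO$ by
\[
\cL(L)_{t^{-j}\zeta}=\{v(t^jx)\mid v\in L_\zeta\},\qquad \zeta\in\Sigma,\ j\ge0,
\]
and by $\cL(L)_p=V\otimes\cO_p$ at all other points.

\subsubsection*{Lemma}
{\it The sheaf $\cL(L)$ is admissible, and the functor $L\mapsto\cL(L)$ is fully faithful.}

\begin{proof}
The annuli $t^{-j}\Sigma$ are disjoint and contain neither $0$ nor a power of $t$. So $\cL(L)$ is well defined, has finite colength at the points of a closed discrete set, and satisfies (a). It agrees with $\sigma\cL(L)$ outside $\Sigma$, while over $\Sigma$ the sheaf $\sigma\cL(L)$ is all of $V\otimes\cO$. This gives (b). Finally, each of the conditions $LC\subset L'$ and $\cL(L)C\subset\cL(L')$ means that $L_\zeta C\subset L'_\zeta$ for all $\zeta\in\Sigma$.
\end{proof}

\subsection{Bundles on the elliptic curve}\label{elliptic}
The following fact is well known, cf. \cite{PR}. We include the proof.

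\subsubsection*{Lemma}
{\it Let $\cL^\infty\subset\cO^r$ be a locally free subsheaf of rank $r$ on $\C^*$ with $\sigma\cL^\infty=\cL^\infty$. Then $\cL^\infty$ has a basis, given by the rows of a matrix $Z$, such that $Z(x)=N(x)Z(tx)$ with $N\in GL_r(\C[x,x^{-1}])$.}

\begin{proof}
The sheaf descends to a vector bundle on the elliptic curve $\C^*/t^\Z$. Choose a filtration of this bundle whose quotients are line bundles. Every line bundle on the curve has a factor of automorphy of the form $\gamma x^d$, with $\gamma\in\C^*$ and $d\in\Z$. Since $\C^*$ is Stein, we get a basis for which $N$ is lower triangular, with entries in $\cO(\C^*)$ and with monomials $n_1,\dots,n_r$ on the diagonal.

Let $i>j$, and add $h(x)$ times the $j$-th basis vector to the $i$-th. This changes $N_{ij}$ by
\[
n_j\,h(x)-n_i\,h(tx),
\]
and all other entries which change are farther from the diagonal. The cokernel of this operator on $\cO(\C^*)$ is the first cohomology of a line bundle on the curve, so it is finite dimensional. By the open mapping theorem the image is closed. Laurent polynomials are dense in $\cO(\C^*)$, so they map onto the cokernel. We can therefore make the entries of $N$ Laurent polynomials one at a time, in order of increasing $i-j$.
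\end{proof}

\section{Main Results}\label{results}

The first theorem concerns holomorphic bundles over $A$. Together with \ref{algebras} it contains Theorem \ref{intro}.

\subsection{Theorem}\label{mainpol}
{\it
\begin{enumerate}
\item For every holomorphic bundle $(E,\nabla)$ there is an $A$-linear map $\Phi:E\to\Omega\otimes_AE$ such that $(E,\nabla+\lambda\Phi)$ is irreducible for all $\lambda\ne0$.
\item To a vector space with $n$ endomorphisms $M_1,\dots,M_n$ attach the bundle $E_M$, where
\[
M=1+xM_1+\dots+x^nM_n+x^{n+1}.
\]
This is a fully faithful functor from finite dimensional modules over the free algebra on $n$ generators to holomorphic bundles.
\end{enumerate}
}

\subsection{Theorem}\label{mainent}
{\it
The assignment $E_M\mapsto(\C^r,\cL_M)$ is an equivalence from the category of regular radial bundles and entire morphisms to the category of admissible subsheaves.
}

\subsection{Remarks and Corollaries}

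\subsubsection{Remark}
By \ref{mainpol}(1), every holomorphic structure lies on an affine line of holomorphic structures all of whose other points are irreducible. In particular, splitting is destroyed by arbitrarily small perturbations.

\subsubsection{Jordan blocks}\label{jordan}
Let $J$ be a Jordan block of size $r$ with eigenvalue $\lambda$, where $\lambda^{-1}\in\Sigma$.

\subsubsection*{Corollary}
{\it The algebra of entire endomorphisms of $E_{1-xJ}$ is $\C[J]$. Hence this bundle is indecomposable over $A^{\ent}$.}

\begin{proof}
Put $M=1-xJ$. The factors of $Y_M$ commute, and over $t^{-j}\Sigma$ all of them except $M(t^jx)$ are invertible. So $\cL_M=\cL(L)$ for $L=V[x](1-xJ)$. The condition $LC\subset L$ means that $(1-xJ)C=G(x)(1-xJ)$ for a matrix polynomial $G$. Since $J$ is invertible, $G$ is constant. Hence $G=C$ and $JC=CJ$, that is, $C\in\C[J]$. This algebra is local.
\end{proof}

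\subsubsection{Configurations of subspaces}\label{subspaces}
Consider the category of vector spaces $V$ with $n$ subspaces $V_1,\dots,V_n$. Its morphisms are the linear maps $C$ with $V_iC\subset V_i'$ for all $i$.

\subsubsection*{Corollary}
{\it This category embeds fully faithfully into the category of regular radial bundles and entire morphisms. The bundle attached to $(V;V_1,\dots,V_n)$ has rank $\dim V$.}

\begin{proof}
Fix distinct points $\zeta_1,\dots,\zeta_n\in\Sigma$ and put
\[
L=\{v\in V[x]\mid v(\zeta_i)\in V_i\text{ for all }i\}.
\]
Evaluation at $\zeta_i$ maps $L$ onto $V_i$. So $LC\subset L'$ if and only if $V_iC\subset V_i'$ for all $i$. Now apply Lemma \ref{finite} and Theorem \ref{mainent}.
\end{proof}

For example, take $n\ge r+1$ lines in general position in $\C^r$. The only entire endomorphisms of the corresponding bundle are the scalars. Up to isomorphism these bundles depend on $(r-1)(n-r-1)$ parameters. Thus the number of moduli is unbounded already in rank two.

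\subsubsection{Remark}\label{cstar}
In the $C^*$-completion of $A$ the spectrum of $x$ is $\{0\}\cup\{t^j\mid j\ge0\}$. For regular $M$ the matrix $Y_M(x)$ is therefore invertible over this completion, and it trivializes $E_M$. The invariants in Theorem \ref{mainent} are supported at complex points outside the spectrum.

\section{Proof of the Main Lemma}\label{lemma}

\subsection{Main Lemma}\label{mainlemma}
{\it
Let $M$ and $M'$ be regular, of sizes $r$ and $r'$, and let $k\in\Z$. Let $f$ be an entire $r\times r'$ matrix, divisible by $p_k$, such that
\[
M(x)f(tx)=f(x)M'(t^kx).
\]
If $k\ne0$, then $f=0$. If $k=0$, then $f=Y_M\,f(0)\,Y_{M'}^{-1}$.
}

\begin{proof}
Put $g(x)=f(x)Y_{M'}(t^kx)$. Then
\[
M(x)g(tx)=f(x)M'(t^kx)Y_{M'}(t^{k+1}x)=g(x).
\]
Iterating, we get $g(x)=M(x)\cdots M(t^{n-1}x)\,g(t^nx)$ for all $n$. In the limit,
\begin{equation}\label{solution}
f(x)\,Y_{M'}(t^kx)=Y_M(x)\,f(0).
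\end{equation}
For $k=0$ this is the assertion.

If $k>0$, then $f(0)=0$ because $x$ divides $p_k$. If $k<0$, then $f(1)=0$ because $1-x$ divides $p_k$. Since $M$ is regular, $Y_M(1)$ is invertible, and \eqref{solution} at $x=1$ again gives $f(0)=0$. In both cases the right hand side of \eqref{solution} vanishes. As $Y_{M'}$ is invertible near $0$, we conclude that $f=0$.
\end{proof}

\subsubsection{Remark}
The lemma treats each $k$ separately. So no new solutions of \eqref{modes} appear if one allows infinite sums $\sum_kf_kz^k$ with entire coefficients.

\section{Proof of the Main Theorems}\label{proofs}

\subsection{Irreducible structures}
We prove Theorem \ref{mainpol}(1). We may assume that $E$ has rank $r\ge1$.

\subsubsection{}
Choose $e_1,\dots,e_r\in E$ which form a basis of $E_\cK$. For $\xi=\sum_i\xi_ie_i\in E_\cK$ put
\[
\delta(\xi)=\max_i\Bigl(\deg_x\xi_i+\frac ir\Bigr).
\]
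Then $\delta(f\xi)=\deg_xf+\delta(\xi)$. Also $\delta(\xi+\eta)\le\max(\delta(\xi),\delta(\eta))$, with equality when $\delta(\xi)\ne\delta(\eta)$.

\subsubsection{Lemma}\label{slope}
{\it Let $T'$ be a semilinear operator on $E_\cK$. Suppose that there is an integer $d$ with $\delta(T'\xi)=\delta(\xi)+d+1/r$ for all $\xi\ne0$. Then $E_\cK$ has no proper nonzero $T'$-stable subspace.}

\begin{proof}
Let $\xi\ne0$. The values of $\delta$ on $\xi,T'\xi,\dots,T'^{\,r-1}\xi$ are distinct modulo $\Z$. So in a nontrivial linear combination of these vectors the nonzero terms have distinct values of $\delta$, and the combination is not zero. Thus the $r$ vectors are linearly independent.
\end{proof}

\subsubsection{}
Since $E$ is finitely generated and $A$ is an Ore domain, there is a nonzero $s\in A$ such that $\xi_is\in A$ for all $\xi\in E$ and all $i$. For $N\ge0$ define
\[
\Phi(\xi)=\sum_{i=1}^{r-1}\xi_is\,x^N\db x\otimes e_{i+1}+\xi_rs\,x^{N+1}\db x\otimes e_1 .
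\]
This is an $A$-linear map $E\to\Omega\otimes_AE$.

Write $\Phi(\xi)=u\otimes S\xi$. The map $S$ extends to a $\psi$-semilinear operator on $E_\cK$. Since $\db x=(t-1)xu$, we have
\[
Se_i=(t-1)\,\psi(sx^{N+1})\,e_{i+1}\quad(i<r),\qquad Se_r=(t-1)\,\psi(sx^{N+2})\,e_1 .
\]
Put $d=\deg_xs+N+1$. As $\psi$ preserves $\deg_x$, it follows that
\[
\delta(S\xi)=\delta(\xi)+d+1/r\qquad\text{for all }\xi\ne0 .
\]

Let $T$ be the operator attached to $\nabla$ in \ref{semilinear}. By semilinearity there is a constant $\kappa$, independent of $N$, such that $\delta(T\xi)\le\delta(\xi)+\kappa$ for all $\xi$. Choose $N$ so that $d\ge\kappa$. The operator attached to $\nabla+\lambda\Phi$ is $T-\lambda S$, and for $\lambda\ne0$ it satisfies the hypothesis of Lemma \ref{slope}. By \ref{semilinear}, the bundle $(E,\nabla+\lambda\Phi)$ is irreducible. \qed

\subsubsection{}\label{explicit}
Let $E=A^r$ and $\nabla=\db$, with the standard basis. Then $Te_i=e_i$, and we may take $s=1$, $\kappa=0$ and $N=0$. So $\db+\Pi\,\db x$ is irreducible, where $\Pi$ is the companion matrix with $e_i\Pi=e_{i+1}$ for $i<r$ and $e_r\Pi=xe_1$.

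\subsection{Modules over a free algebra}
We prove Theorem \ref{mainpol}(2). Let $M$ and $M'$ be of the form given there, and let $f_k\ne0$ be a polynomial solution of \eqref{modes} which is divisible by $p_k$. Let $e$ and $d$ be the lowest and the highest degree of a term of $f_k$.

The terms of degree $e$ in \eqref{modes} give $t^e=1$. So $e=0$, and hence $k\le0$. The terms of degree $d+n+1$ give $t^d=t^{k(n+1)}$, so $d=k(n+1)$. Therefore $k=d=0$.

Thus every morphism is a constant matrix $C$. For such a matrix, \eqref{modes} says that $M_iC=CM_i'$ for all $i$. \qed

\subsection{The equivalence}
We prove Theorem \ref{mainent}.

\subsubsection{}
By \eqref{modes} and the Main Lemma, every entire morphism $E_M\to E_{M'}$ has the form $f=Y_MCY_{M'}^{-1}$ with $C=f(0)$.

Conversely, for any constant matrix $C$ the meromorphic matrix $Y_MCY_{M'}^{-1}$ satisfies \eqref{modes} with $k=0$. It is entire if and only if the rows of $Y_MC$ lie in $\cO^{r'}Y_{M'}$, that is, if and only if $\cL_MC\subset\cL_{M'}$.

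So $f\mapsto f(0)$ is a bijection from entire morphisms to morphisms of admissible subsheaves. It respects composition. Hence we have a fully faithful functor.

\subsubsection{}
It remains to show that every admissible $\cL\subset\cO^r$ is of the form $\cL_M$. By (b), $\cL=\sigma\cL$ on a region $|x|>\rho$. The restriction of $\cL$ to this region extends uniquely to a subsheaf $\cL^\infty\subset\cO^r$ on $\C^*$ with $\sigma\cL^\infty=\cL^\infty$. Take $Z$ and $N$ as in Lemma \ref{elliptic}.

Extend $\cL$ to a holomorphic vector bundle on the ordinary projective line by declaring the rows of $Z$ to be a basis near $\infty$. By the classical Birkhoff--Grothendieck theorem \cite{G}, the sheaf $\cL$ has a basis over $\C$ which is meromorphic at $\infty$. Let $Y$ be the matrix whose rows form this basis. Then $Y=GZ$ on $|x|>\rho$, with $G$ meromorphic at $\infty$. By (a), we may normalize the basis so that $Y(0)=1$.

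Put $M(x)=Y(x)Y(tx)^{-1}$. This matrix is entire because $\cL\subset\sigma\cL$. For large $|x|$ we have
\[
M(x)=G(x)\,N(x)\,G(tx)^{-1},
\]
so $M$ is meromorphic at $\infty$. Hence $M$ is a polynomial, and $M(0)=1$. By (a), all the matrices $Y(t^j)$, $j\ge0$, are invertible, so $M$ is regular. Iterating $Y(x)=M(x)Y(tx)$ gives $Y=Y_M$. Therefore $\cL=\cL_M$. \qed

\section{Application to the comparison problem}\label{gaga}

The Artin--Zhang category of the quantum plane is equivalent to the category of coherent sheaves on $\PP^1$, cf. \cite[Section 7]{AKL}. We use endomorphism algebras to compare it with holomorphic bundles.

\subsection{Endomorphism algebras}\label{algebras}

\subsubsection*{Corollary}
{\it Let $R$ be a finite dimensional algebra. There is a radial bundle whose algebra of polynomial endomorphisms is $R$, and there is a radial bundle whose algebra of entire endomorphisms is $R$.}

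\begin{proof}
Let $M_1,\dots,M_n$ be the operators of right multiplication by a set of generators of $R$, acting on $R$. Their commutant is the algebra of left multiplications, which is isomorphic to $R$. Theorem \ref{mainpol}(2) gives the first bundle.

For the second we use a standard device, cf. \cite{Br}. In $R\oplus R$ take the two summands, the diagonal, and the graphs of $M_1,\dots,M_n$. A linear map preserves the first three subspaces exactly when it has the form $C\oplus C$. It then preserves the graphs exactly when $C$ commutes with all $M_i$. Now apply \ref{subspaces}.
\end{proof}

\subsection{An obstruction to GAGA}

\subsubsection*{Corollary}
{\it There is no fully faithful $\C$-linear functor from holomorphic bundles over $A$, or over $A^{\ent}$, to coherent sheaves on $\PP^1$.}

\begin{proof}
By \ref{algebras}, each of the two categories has an object with endomorphism algebra $R=\C[y_1,y_2]/(y_1,y_2)^2$. This algebra is local, so the image of the object would be indecomposable. An indecomposable coherent sheaf on $\PP^1$ is a line bundle or a cyclic torsion sheaf supported at one point. Its endomorphism algebra is $\C[y]/(y^m)$ for some $m\ge1$, which is not isomorphic to $R$.
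\end{proof}

So a comparison theorem with coherent sheaves must either restrict the class of bundles or use gauge transformations beyond the entire ones.

\end{document}
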